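\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of local well-posedness for Yang--Mills]{A short proof of local well-posedness for the Yang--Mills equation in the temporal gauge below the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that the Yang--Mills equation on $\R^{3+1}$ in the temporal gauge is locally well-posed for small data in $H^s\times H^{s-1}$, $s>3/4$. The proof is a single contraction argument, with no preliminary change of gauge. Apart from Sobolev inequalities and linear energy estimates, it uses only the volume of the intersection of two spherical shells, Heron's formula, and the Ward identity for the quadratic nonlinearity.
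\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem for the Yang--Mills equation with data of infinite energy. We recall what is needed to state the result, and refer to \cite{KM95} for background.

Let $\g$ be a finite-dimensional real Lie algebra. A connection in the temporal gauge is a triple $A=(A_1,A_2,A_3)$ of $\g$-valued functions on $\R^{3+1}$. Write $D_i=\partial_i+[A_i,\cdot\,]$ and $F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]$, and sum repeated indices over $1,2,3$. The Yang--Mills equation consists of the Gauss law $D_i\partial_tA_i=0$ and the evolution equation $-\partial_t^2A_j+D_iF_{ij}=0$. In expanded form these read
\begin{align}
\partial_t\dv A+[A_i,\partial_tA_i]&=0,\label{gauss}\\
\Box A-\nabla\dv A+Q(A,A)+C(A,A,A)&=0.\label{evol}
\end{align}
Here $\Box=-\partial_t^2+\Delta$, $C(u,v,w)_j=[u_i,[v_i,w_j]]$, and $Q$ is the symmetric bilinear operator with
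\[
Q(A,A)_j=\partial_i[A_i,A_j]+[A_i,\partial_iA_j]-[A_i,\partial_jA_i].
\]
The data $(A(0),\partial_tA(0))=(f,e)$ are subject to the constraint
\begin{equation}\label{compat}
\dv e+[f_i,e_i]=0.
\end{equation}
If $A\in C^0_tH^s_x\cap C^1_tH^{s-1}_x$ with $s>1/2$, all the nonlinear terms lie in $C^0_tH^{s-2}_x$, and we understand the equations in the sense of distributions.

We shall prove the following theorem of Tao \cite{Tao03}.

\begin{theorem}\label{main}
Let $s>3/4$. There are $\eps>0$ and a Banach space
\[
X\subseteq C^0([-1,1];H^s)\cap C^1([-1,1];H^{s-1})
\]
with the following property. Whenever $(f,e)$ satisfies \eqref{compat} and $\|f\|_{H^s}+\|e\|_{H^{s-1}}<\eps$, the system \eqref{gauss}, \eqref{evol} has exactly one solution $A\in X$ with data $(f,e)$. The map $(f,e)\mapsto A$ is continuous from $H^s\times H^{s-1}$ to $X$.
\end{theorem}

For compact gauge groups, global solutions were constructed by Eardley and Moncrief \cite{EM} for regular data and by Klainerman and Machedon \cite{KM95} for data of finite energy. The exponent $3/4$ was first reached by Cuccagna \cite{Cuc}, for the Maxwell--Klein--Gordon system.

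The proof in \cite{Tao03} has three parts. An infinite sequence of gauge transformations removes the curl-free part of $f$. A reduced system is then solved by means of seven multilinear estimates. One of these, the null form estimate, is imported from \cite{Tao01}; the others use the multiplier calculus of that paper together with Strichartz, bilinear and restriction estimates. Finally, the global theory of smooth solutions is invoked to return to the full system. Pecher's extensions of the theorem \cite{Pec15,Pec21} also rely on the change of gauge and on this list of estimates.

Our proof needs no change of gauge and no theory of smooth solutions, and it quotes no Strichartz, restriction or null form estimate. It rests on three observations.

First, a time-independent gradient satisfies the same null condition as a divergence-free wave. The curl-free part of $f$ can therefore be carried through the iteration, although it lies only in $H^s$. As a result one space $X$ contains the solutions for all small data, and uniqueness and continuity are proved directly in it.

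Second, waves and slowly varying fields obey a common linear estimate: both have $\beta>1/2$ time derivatives in $L^4_x$. Since $H^\beta(\R)$ is an algebra, this treats all the terms in the Gauss law and all the cubic terms at once.

Third, if the gain from the null condition is used only to a power $\kappa<1/4$, it can be charged to all three modulations simultaneously. No comparison of modulations is needed, and what remains is a single $L^2$ product bound.

Several ingredients are borrowed. From \cite{Tao03} we take the Hodge decomposition, the two families of $X^{s,b}$ spaces and, up to epsilons, their exponents. The norm of $\partial_tA$ is included in the iteration as in \cite{Pec15}. The null structure for divergence-free fields was found in \cite{KM95}, and the exchange of a null symbol for modulation weights is also due to Klainerman and Machedon. Identity \eqref{ward} is the Ward identity for the three-gluon vertex, well known in physics. Lemma \ref{shell} is a bilinear form of the Stein--Tomas inequality for $S^2$, and the use of thickened spheres to prove bilinear wave estimates follows Selberg \cite{Sel08}. For waves, \eqref{L4} is a version of an estimate in Tataru's appendix to \cite{KM96} and of \cite[Proposition 4.1]{Tao03}, while \eqref{block} is a version of the bilinear estimates in \cite{KM96,FK}. We prove all of these facts in the form in which we use them.

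\section{Notation}

Fix $s>3/4$, choose $\kappa$ with $\max(0,1-s)<\kappa<1/4$, and put
\[
\beta:=\tfrac34-\kappa,\qquad \rho:=s+\kappa-1 .
\]
Then $\beta>1/2$, $\rho>0$ and $\rho+\beta+\frac14=s$. Fix also an inner product on $\g$ and a function $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Constants implicit in $\lesssim$ and $\sim$ depend only on these choices and on $\g$.

We write $\jb{x}=(1+|x|^2)^{1/2}$ and $u[t]=(u(t),\partial_tu(t))$. The projection onto divergence-free fields is $\PP=1-\nabla\Delta^{-1}\dv$, and $\Pi_N$ is the projection onto spatial frequencies $|\xi|\le N$. With $\hat u(\tau,\xi)$ the space-time Fourier transform, define
\[
\|u\|_{X^{r,b}_\sigma}:=\big\|\jb{\xi}^r\jb{|\tau|-\sigma|\xi|}^b\,\hat u\big\|_{L^2_{\tau,\xi}},\qquad \sigma\in\{0,1\}.
\]
Thus $X_1^{r,b}$ is adapted to waves and $X_0^{r,b}=H^b_tH^r_x$ to slowly varying fields. Both embed in $C^0_tH^r_x$ when $b>1/2$.

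We take the following standard facts for granted. The first are the Sobolev embedding $L^{4/3}(\R^3)\subset H^{-3/4}(\R^3)$ and the Sobolev multiplication law on $\R^n$,
\begin{equation}\label{sob}
\|fh\|_{H^c}\lesssim\|f\|_{H^a}\|h\|_{H^{a'}}
\quad\text{if } a+a'>0,\ \ c\le\min(a,a'),\ \ c<a+a'-\tfrac n2 .
\end{equation}
For $n=1$ the latter gives
\begin{equation}\label{alg}
\|\jb{\tau}^\gamma(p*q)\|_{L^2}\lesssim\|\jb{\tau}^\beta p\|_{L^2}\|\jb{\tau}^\gamma q\|_{L^2},\qquad \gamma\in\{\beta,\beta-1\}.
\end{equation}
The others are two linear energy estimates. For time integration one has \cite[Lemma 2.1]{GTV}
\begin{equation}\label{lin0}
\Big\|\chi(t)\int_0^tF\,dt'\Big\|_{X_0^{r,\beta}}\lesssim\|F\|_{X_0^{r,\beta-1}}.
\end{equation}
The solution of $\Box u=F$, $u[0]=(f,e)$ agrees for $|t|\le1$ with a function $W$ such that
\begin{equation}\label{lin1}
\|W\|_{X_1^{s,3/4}}+\|\partial_tW\|_{X_1^{s-1,3/4}}\lesssim\|f\|_{H^s}+\|e\|_{H^{s-1}}+\|F\|_{X_1^{s-1,-1/4}}.
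\end{equation}
See \cite[Theorem 1]{Sel02}, where this is stated on short time intervals; finitely many of them cover $[-1,1]$.

\section{Preliminary reductions}

In this section we define $X$, state three multilinear estimates, and deduce Theorem \ref{main} from them.

A solution will be the sum of a wave, a stationary gradient and a smoother remainder, taken from the spaces
\begin{align*}
\cW&:=\{W\in X_1^{s,3/4}:\dv W=0\},\\
\cG&:=\{\chi(t)g(x): g\in H^s,\ \PP g=0\},\\
\cR&:=X_0^{s+\kappa,\beta}.
\end{align*}
The norm on $\cG$ is $\|g\|_{H^s}$. No condition is placed on the divergence or curl of a remainder. Note that $\cW\subset X_1^{s,\beta}$ and $\cG,\cR\subset X_0^{s,\beta}$.

For a compact interval $I\subseteq[-1,1]$, let $X(I)$ consist of those $A\in C^1(I;H^{s-1})$ which agree on $I$ with a sum $W+G+R$ of elements of $\cW,\cG,\cR$. Taking the infimum over all such sums, set
\[
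\|A\|_{X(I)}:=\inf\big(\|W\|_{\cW}+\|G\|_{\cG}+\|R\|_{\cR}\big)+\sup_{t\in I}\|\partial_tA(t)\|_{H^{s-1}}.
\]
This is a Banach space embedded in $C^0(I;H^s)$. The norm is invariant under translations in space and time, and does not increase when $I$ shrinks. We take $X:=X([-1,1])$.

The three estimates are as follows. For any $\sigma_j\in\{0,1\}$ and scalar functions $u_j$,
\begin{align}
\|u_1\partial_tu_2\|_{X_0^{\rho,\beta-1}}&\lesssim\prod_{j=1}^2\|u_j\|_{X_{\sigma_j}^{s,\beta}},\label{est-gauss}\\
\|u_1u_2u_3\|_{X_0^{s-1-\beta,\beta}}&\lesssim\prod_{j=1}^3\|u_j\|_{X_{\sigma_j}^{s,\beta}}.\label{est-cubic}
\end{align}
If $Y$ is any one of $\cW,\cG,\cR$, then
\begin{equation}\label{est-wave}
\|\PP Q(u_1,u_2)\|_{X_1^{s-1,-1/4}}\lesssim\|u_1\|_Y\|u_2\|_{\cW}.
\end{equation}
We assume these for the rest of the section. The interval $I$ will contain $0$, and all constants are independent of it.

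\subsection*{The integral equation}
For fields $f,h$ on $\R^3$ put $K_fh:=\nabla\Delta^{-1}[f_i,h_i]$. Then
\begin{equation}\label{K}
\|K_fh\|_{H^{s-1}}\lesssim\|f\|_{H^s}\|h\|_{H^{s-1}}.
\end{equation}
For $|\xi|>1$ this follows from \eqref{sob}. For $|\xi|\le1$, Cauchy--Schwarz bounds the Fourier transform of $[f_i,h_i]$ pointwise by the right-hand side, and $|\xi|^{-1}$ is locally square integrable. From the definitions,
\begin{equation}\label{Kdiv}
\dv h+[f_i,h_i]=0\iff(1+K_f)h=\PP h .
\end{equation}

Let $\Box^{-1}$ solve the wave equation with zero data at $t=0$. Let $A^{\rm lin}$ be the sum of $(1-\PP)f$ and the free wave with data $(\PP f,\PP e)$. We shall solve
\begin{equation}\label{fix}
\begin{gathered}
A=A^{\rm lin}+T(A),\\
T(A):=-\Box^{-1}\PP\big(Q(A,A)+C(A,A,A)\big)-\int_0^tK_A\partial_tA\,dt'.
\end{gathered}
\end{equation}
Applying $1-\PP$ and $\PP$, we see that $A\in X(I)$ solves \eqref{fix} if and only if it satisfies \eqref{gauss}, the divergence-free part of \eqref{evol}, and the conditions $A(0)=f$, $\PP\partial_tA(0)=\PP e$.

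\begin{lemma}\label{linear}
{\rm(a)} Let $Z$ be $X_1^{s-1,-1/4}$, or $X_0^{s-1-b,b}$ with $b\in\{\beta,3/4\}$. If $\Box u=\PP F$ and $u[0]=(\PP f,\PP e)$, then
\[
\|u\|_{X(I)}\lesssim\|f\|_{H^s}+\|e\|_{H^{s-1}}+\|F\|_Z .
\]
{\rm(b)} If $u\in C^1(I;H^{s-1})$ and $u(0)=0$, then $\|\Pi_Nu\|_{X(I)}\le C_N\sup_I\|\partial_tu\|_{H^{s-1}}$.
\end{lemma}

\begin{proof}
(a) For the first choice of $Z$, use \eqref{lin1} and replace $W$ by $\PP W$. For the others, let $\Omega=\{\jb{\tau}\le|\xi|/2\}$ and define $R$ by
\[
\hat R=1_\Omega\,(\tau^2-|\xi|^2)^{-1}\widehat{\PP F}.
\]
Then $R\in X_0^{s+1-b,b}\subset\cR$ and $\partial_tR\in X_0^{s-b,b}\subset C^0_tH^{s-1}_x$. Outside $\Omega$ we have $\jb{\xi}\lesssim\jb{\tau}$, so $\PP F-\Box R\in L^2_tH^{s-1}_x\subset X_1^{s-1,-1/4}$. All these norms are $O(\|F\|_Z)$, and the first case applies to $u-R$.

(b) Extend $\Pi_Nu$ to be constant in time on each side of $I$, and multiply by $\chi$. The result lies in $X_0^{s+\kappa,1}\subset\cR$ with the stated bound.
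\end{proof}

\begin{proposition}\label{bounded}
The expressions $\Box^{-1}\PP Q(A,A')$, $\Box^{-1}\PP C(A,A',A'')$ and $\int_0^tK_A\partial_tA'\,dt'$ define bounded multilinear maps on $X(I)$.
\end{proposition}

\begin{proof}
Write each argument as $W+G+R$ and expand. Lemma \ref{linear}(a) handles the cubic terms by \eqref{est-cubic}, and the terms of $Q$ containing a wave by \eqref{est-wave}. For the other terms of $Q$, the law \eqref{sob} and the hypothesis $s>3/4$ give
\[
\|Q(f,h)\|_{H^{s-1-b}}\lesssim\|f\|_{H^s}\|h\|_{H^{s+3/4-b}},\qquad b\in\{\beta,3/4\}.
\]
Taking $b=3/4$, we see that $Q$ maps $\cG\times\cG$ to $X_0^{s-7/4,3/4}$. Taking $b=\beta$ and using \eqref{alg} in the time frequency, we see that it maps $X_0^{s,\beta}\times\cR$ to $X_0^{s-1-\beta,\beta}$. Lemma \ref{linear}(a) applies in both cases.

Now let $u=\int_0^tK_A\partial_tA'\,dt'$. By \eqref{K} we control $\partial_tu$ in $C^0(I;H^{s-1})$, and hence $\Pi_1u$ in $X(I)$ by Lemma \ref{linear}(b). By \eqref{est-gauss}, $(1-\Pi_1)\partial_tu$ agrees in the interior of $I$ with an element of $X_0^{\rho+1,\beta-1}$. (Mollifying the extension of $A'$ in time shows that the product in \eqref{est-gauss} agrees there with the product taken at each fixed time.) Since $\rho+1=s+\kappa$, the estimate \eqref{lin0} controls $(1-\Pi_1)u$ in $\cR$.
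\end{proof}

\subsection*{Existence}
By Proposition \ref{bounded} and \eqref{K} there is $\delta>0$, independent of $I$, such that on the ball $\|A\|_{X(I)}\le\delta$ the map $T$ has Lipschitz constant at most $1/2$ and $\|K_{A(t)}\|_{H^{s-1}\to H^{s-1}}\le1/2$. By Lemma \ref{linear}(a), $\|A^{\rm lin}\|_X\le\delta/4$ if $\eps$ is small. So for all data of norm less than $\eps$, whether or not \eqref{compat} holds, \eqref{fix} has a unique solution in the $\delta$-ball of $X$, and $\|A\|_X\le\delta/2$. As $T$ is a continuous polynomial map, the implicit function theorem shows that $A\in X$ depends analytically on $(f,e)$.

Put $E=\partial_tA$. By \eqref{gauss} and \eqref{Kdiv},
\begin{equation}\label{E}
E=(1+K_A)^{-1}\PP E .
\end{equation}
If \eqref{compat} holds, then likewise $e=(1+K_f)^{-1}\PP e$. Hence $E(0)=e$, and $A$ has the prescribed data.

Let $\cE$ denote the left-hand side of \eqref{evol}. We know that $\PP\cE=0$ and must show that $\cE=0$. Since \eqref{compat} was not needed to construct $A$, continuity allows us to assume that $f$ and $e$ lie in every $H^r$. Then the translates of $(f,e)$ depend smoothly on the translation parameter. The solution map is smooth and commutes with translations, so the translates of $A$ do too, and thus $A\in C^1_tH^r_x$ for every $r$. The equation $\PP\cE=0$ now gives $\PP E\in C^1_tH^r_x$, and \eqref{E} gives $E\in C^1_tH^{s-1}_x$. So $\cE\in C^0_tH^{s-1}_x$, and we may compute Noether's identity
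\[
D_j\cE_j=-\partial_t(D_jE_j)+[E_j,E_j]+\tfrac12[F_{ji},F_{ij}]=0 .
\]
By \eqref{Kdiv} this says $(1+K_A)\cE=\PP\cE=0$, whence $\cE=0$.

\subsection*{Uniqueness}
Let $A'\in X$ be another solution with the same data, not assumed small. The set of times $t$ with $A'[t]=A[t]$ is closed and contains $0$, so it suffices to show that it is open. By translation and time reversal we need only consider $I=[0,t_1]$ with $t_1$ small, assuming that $u=A'-A$ has $u[0]=0$.

As $N\to\infty$ we have $\|(1-\Pi_N)u\|_{X(I)}\to0$ uniformly in $t_1$, by dominated convergence and the compactness of the range of $\partial_tu$ in $H^{s-1}$. For fixed $N$, Lemma \ref{linear}(b) gives $\|\Pi_Nu\|_{X(I)}\to0$ as $t_1\to0$. Thus for small $t_1$ both $A$ and $A'$ lie in the $\delta$-ball of $X(I)$. They solve \eqref{fix} with the same $A^{\rm lin}$, so they coincide on $I$.

This proves Theorem \ref{main}, subject to \eqref{est-gauss}--\eqref{est-wave}.

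\section{Spherical shells}

All three estimates come from the next lemma. For integers $k\ge0$ let $\Sigma_k=\{\xi\in\R^3:k\le|\xi|<k+1\}$.

\begin{lemma}\label{shell}
If $f$ is supported in $\Sigma_k$ and $h$ in $\Sigma_m$, where $k\le m$, then
\[
\|f*h\|_{L^2}\lesssim\jb{k}^{1/2}\|f\|_{L^2}\|h\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The case $m=0$ follows from Young's inequality, so let $m\ge1$. After a splitting into $O(1)$ pieces, each function is supported in a cone of angular diameter at most $\pi/6$. By Plancherel, $\|f*h\|_{L^2}$ does not change when $h(\xi)$ is replaced by $\overline{h(-\xi)}$. We may therefore assume that vectors from the two cones always make an angle of at most $5\pi/6$. Then $|\xi|\ge m/2$ on the support of $f*h$, and Cauchy--Schwarz gives
\[
\|f*h\|_{L^2}^2\le\sup_{|\xi|\ge m/2}|\Sigma_k\cap(\xi-\Sigma_m)|\ \|f\|_{L^2}^2\|h\|_{L^2}^2 .
\]
Use as coordinates $r=|\eta|$, $r'=|\xi-\eta|$ and the angle $\theta$ about the axis through $\xi$. Then $d\eta=rr'|\xi|^{-1}dr\,dr'd\theta$, so the volume is at most $2\pi(k+1)(m+1)/|\xi|\lesssim\jb{k}$.
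\end{proof}

Define $\|f\|_\Sigma:=\sum_k\|f\|_{L^2(\Sigma_k)}$. Since $2\beta>1$, Cauchy--Schwarz gives
\begin{equation}\label{cs}
\|f\|_\Sigma\lesssim\|\jb{|\xi|-r}^\beta f\|_{L^2}\qquad\text{uniformly in }r\ge0 .
\end{equation}
Summing Lemma \ref{shell} over shells, we find that
\begin{equation}\label{bil}
\|f*h\|_{L^2}\lesssim N^{1/2}\|f\|_\Sigma\|h\|_\Sigma
\end{equation}
if one of $f,h$ is supported where $\jb{\xi}\lesssim N$. Taking $h=f$ in the lemma, and then summing, we find that the inverse Fourier transform of any $f$ obeys
\begin{equation}\label{st}
\|\mathcal F^{-1}f\|_{L^4}\lesssim\|\jb{\xi}^{1/4}f\|_\Sigma .
\end{equation}

\section{The Gauss law and the cubic term: Proof of \eqref{est-gauss}, \eqref{est-cubic}}

For a function $u$ on $\R^{3+1}$ set
\[
u^\sharp(\tau):=\big\|\mathcal F_\xi^{-1}\big(\jb{\xi}^\rho|\hat u(\tau,\xi)|\big)\big\|_{L^4_x}.
\]
We claim that for both $\sigma=0$ and $\sigma=1$,
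\begin{equation}\label{L4}
\|\jb{\tau}^\beta u^\sharp\|_{L^2_\tau}\lesssim\|u\|_{X_\sigma^{s,\beta}} .
\end{equation}
Let $d=\min(\jb{\xi},\jb{|\tau|-|\xi|})$. Apply \eqref{st}, and then \eqref{cs} with $r=0$ or $r=|\tau|$ according to which term attains the minimum. This gives
\[
u^\sharp(\tau)\lesssim\|\jb{\xi}^{\rho+1/4}d^\beta\hat u(\tau,\cdot)\|_{L^2_\xi}.
\]
Next, $\jb{\tau}d\lesssim\jb{\xi}\jb{|\tau|-\sigma|\xi|}$. This is clear for $\sigma=0$, and for $\sigma=1$ it follows from $\jb{\tau}\lesssim\max(\jb{\xi},\jb{|\tau|-|\xi|})$. As $\rho+\frac14+\beta=s$, the claim follows.

Now distribute the weight $\jb{\xi}^\rho$ by means of $\jb{\xi+\eta}^\rho\lesssim\jb{\xi}^\rho\jb{\eta}^\rho$. Minkowski's inequality in the time frequency and H\"older's inequality in $x$ yield
\begin{align*}
\|\jb{\xi}^\rho\,\widehat{u_1\partial_tu_2}(\tau,\cdot)\|_{L^2_\xi}&\lesssim\big(u_1^\sharp*(|\cdot|\,u_2^\sharp)\big)(\tau),\\
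\|\jb{\xi}^{\rho-3/4}\,\widehat{u_1u_2u_3}(\tau,\cdot)\|_{L^2_\xi}&\lesssim\big(u_1^\sharp*u_2^\sharp*u_3^\sharp\big)(\tau),
\end{align*}
where the second line also uses $L^{4/3}\subset H^{-3/4}$. Since $\rho-\frac34=s-1-\beta$, the estimates \eqref{est-gauss} and \eqref{est-cubic} follow from \eqref{alg} and \eqref{L4}.

\section{Interactions with a wave: Proof of \eqref{est-wave}}

By duality it suffices to bound $\iint Q(u_1,u_2)\cdot u_3\,dx\,dt$ for divergence-free $u_3\in X_1^{1-s,1/4}$. We begin by computing the symbol of this form.

Let $\xi_1+\xi_2+\xi_3=0$, $a_j\in\C^3$ and $z_j\in\g$, and consider the plane waves $u=z_1a_1e^{i\xi_1\cdot x}$ and $v=z_2a_2e^{i\xi_2\cdot x}$. The dot product of $a_3$ with the field $\partial_i[u_i,v]+[u_i,\partial_iv]-[u_i,\nabla v_i]$ is
\[
i[z_1,z_2]\Big(\big((\xi_2-\xi_3)\cdot a_1\big)(a_2\cdot a_3)-(\xi_2\cdot a_3)(a_1\cdot a_2)\Big)e^{-i\xi_3\cdot x}.
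\]
Symmetrizing, and using the antisymmetry of the bracket, we obtain $Q(u,v)\cdot a_3=\frac i2[z_1,z_2]Ve^{-i\xi_3\cdot x}$, where
\begin{align*}
V:={}&\big((\xi_2-\xi_3)\cdot a_1\big)(a_2\cdot a_3)+\big((\xi_3-\xi_1)\cdot a_2\big)(a_3\cdot a_1)\\
&+\big((\xi_1-\xi_2)\cdot a_3\big)(a_1\cdot a_2).
\end{align*}
After expansion in a basis of $\g$, it is thus enough to bound $\int_*|V|$ with $a_j=\hat u_j(\tau_j,\xi_j)\in\C^3$. Here $\int_*$ denotes integration over $\sum\xi_j=0$, $\sum\tau_j=0$.

Put $\sigma=1$ if $Y=\cW$ and $\sigma=0$ otherwise, and write
\begin{gather*}
r_j=|\xi_j|,\qquad\lambda=\max_j\jb{\xi_j},\qquad\mu=\min_j\jb{\xi_j},\\
L_1=\jb{|\tau_1|-\sigma r_1},\qquad L_2=\jb{|\tau_2|-r_2},\qquad L_3=\jb{|\tau_3|-r_3}.
\end{gather*}
We always have $|V|\lesssim\lambda|a_1||a_2||a_3|$. The null condition improves this.

\begin{lemma}\label{null}
Suppose that $a_2\cdot\xi_2=a_3\cdot\xi_3=0$. Suppose also that either $\sigma=1$ and $a_1\cdot\xi_1=0$, or $\sigma=0$ and $a_1$ is a multiple of $\xi_1$. Then
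\[
|V|\lesssim\lambda\mu^{-\kappa}\prod_{j=1}^3L_j^\kappa|a_j| .
\]
\end{lemma}

\begin{proof}
Normalize $|a_j|=1$ and put $L=L_1+L_2+L_3\le3L_1L_2L_3$. In view of the trivial bound we may assume that $\min r_j\ge L$, so that $\min r_j\sim\mu$. It then suffices to prove $|V|\lesssim\lambda(L/\mu)^{1/2}$.

Let $\sigma=1$, and let $S$ be the area of the triangle with sides $\xi_1,\xi_2,\xi_3$. Since $a_1\cdot\xi_1=0$, we have $|(\xi_2-\xi_3)\cdot a_1|=2|\xi_2\cdot a_1|\le4S/r_1$. The other two terms are similar, so $|V|\lesssim S/\mu$. Heron's formula reads
\[
16S^2=\prod_{\pm,\pm}|r_1\pm r_2\pm r_3| .
\]
All four factors are $O(\lambda)$, and the two smallest are $O(\mu)$ by the triangle inequality. Some factor, and hence the smallest, is at most $L$: with $\pm_j$ the sign of $\tau_j$, we have $\sum\pm_jr_j=\sum\pm_j(r_j-|\tau_j|)$. Therefore $S^2\lesssim\lambda^2\mu L$, as required.

Let $\sigma=0$. We may take $a_1=\xi_1/r_1$. Since $(\xi_3-\xi_1)\cdot a_2=-2\xi_1\cdot a_2$ and $(\xi_1-\xi_2)\cdot a_3=2\xi_1\cdot a_3$, the last two terms of $V$ cancel, leaving
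\begin{equation}\label{ward}
V=\frac{r_3^2-r_2^2}{r_1}\,a_2\cdot a_3 .
\end{equation}
Now $|r_3-r_2|\le L_3+|\tau_1|+L_2\le L$, so $|V|\lesssim\lambda L/\mu\lesssim\lambda(L/\mu)^{1/2}$.
\end{proof}

Set $v_j=L_j^\kappa|\hat u_j|$, except that $v_1=\jb{\xi_1}^\kappa|\hat u_1|$ when $Y=\cR$. Then
\[
|V|\lesssim\lambda\mu^{-\kappa}v_1v_2v_3
\]
in every case: by Lemma \ref{null} if $Y$ is $\cW$ or $\cG$, and by the trivial bound if $Y=\cR$. Because $\beta+\kappa=3/4$ and $\kappa<1/4$, it remains to prove
\begin{equation}\label{tri}
\int_*\lambda\mu^{-\kappa}v_1v_2v_3\lesssim\|\jb{\xi_1}^sL_1^\beta v_1\|_{L^2}\|\jb{\xi_2}^sL_2^\beta v_2\|_{L^2}\|\jb{\xi_3}^{1-s}v_3\|_{L^2}.
\end{equation}

Localize $v_j$ to $\jb{\xi_j}\sim N_j$ for dyadic $N_j\ge1$. From now on $\lambda$ and $\mu$ denote the largest and smallest of the $N_j$. The two largest $N_j$ are comparable, or else the integral vanishes. We claim that
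\begin{equation}\label{block}
\int_*v_1v_2v_3\lesssim\mu^{1/2}\min(N_1,N_2)^{1/2}\|L_1^\beta v_1\|_{L^2}\|L_2^\beta v_2\|_{L^2}\|v_3\|_{L^2}.
\end{equation}

In proving this we may assume that $v_1$ is supported in $O(\mu)$ of the shells $\Sigma_k$. This is automatic if $N_1=\mu$. Otherwise $|r_1-r_j|\lesssim\mu$ for some fixed $j\in\{2,3\}$. We then cut $v_1$ and $v_j$ into groups of $\mu$ consecutive shells. Each group interacts with $O(1)$ others, so the pieces can be summed by Cauchy--Schwarz.

By Cauchy--Schwarz, \eqref{bil} and Young's inequality in $\tau$,
\[
\int_*v_1v_2v_3\lesssim\min(N_1,N_2)^{1/2}\|v_1\|_{L^1_\tau\Sigma}\|v_2\|_{L^2_\tau\Sigma}\|v_3\|_{L^2}.
\]
Using \eqref{cs} with $r=|\tau|$ gives $\|v_2\|_{L^2_\tau\Sigma}\lesssim\|L_2^\beta v_2\|_{L^2}$. On $\Sigma_k$ we have $L_1\sim\jb{|\tau|-\sigma k}$, so Cauchy--Schwarz in $\tau$ and then in $k$ gives
\[
\|v_1\|_{L^1_\tau\Sigma}\lesssim\sum_k\|L_1^\beta v_1\|_{L^2(\R\times\Sigma_k)}\lesssim\mu^{1/2}\|L_1^\beta v_1\|_{L^2}.
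\]
This proves \eqref{block}.

By \eqref{block}, the localized form of \eqref{tri} holds with the constant
\[
\lambda\mu^{1/2-\kappa}\min(N_1,N_2)^{1/2}N_1^{-s}N_2^{-s}N_3^{s-1}\sim
\begin{cases}
\mu^{-\rho}&\text{if }\mu=\min(N_1,N_2),\\
\mu^{-\rho}(\mu/\lambda)^{2s-3/2}&\text{if }\mu=N_3.
\end{cases}
\]
As $s>3/4$, this is $O(\mu^{-\rho})$ in both cases. We sum over the two comparable frequencies by Cauchy--Schwarz, and over $\mu$ using $\rho>0$. This gives \eqref{tri}, hence \eqref{est-wave}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
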